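\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Om{\Omega}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\NN{\mathcal N}
\newcommand\Sign{\operatorname{Sign}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{Macdonald chains beyond the principal specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski identified the boundary of the extended Gelfand--Tsetlin graph with Macdonald links as the set of infinite double signatures. His links come from the principal specialization $1,t,t^2,\dots$. We prove the same for every positive sequence $u_1,u_2,\dots$ with $\sup u_{n+1}/u_n<\min(1,t/q)$, and show that this bound is sharp for geometric progressions. The links converge exponentially fast in total variation. For the ordinary Gelfand--Tsetlin graph we find the boundary for all $q,t\in(-1,1)$ and all positive geometric progressions. For the constant sequence the answer is a Macdonald version of the Edrei--Voiculescu theorem.
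\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The branching rule for Macdonald polynomials turns any sequence of positive numbers $u_1,u_2,\dots$ into a Markov chain on the Gelfand--Tsetlin graph. For $t\ne q$, its boundary has been found, as far as we know, only when the sequence is a geometric progression with ratio $t^{\pm1}$. In that case Olshanski \cite{O} extended the chain to a larger graph and described the boundary of the extension. The present paper removes the tie between the sequence and the parameter $t$. There are three main results.

\smallskip
$\bullet$ Theorem A describes the boundary of the extended chain for sequences that decay at least geometrically, at any rate below an explicit sharp threshold.

$\bullet$ Theorem B does the same for the ordinary chain, for any rate less than $1$ and all $q,t\in(-1,1)$.

$\bullet$ Theorem C treats a class of non-decaying sequences, which includes the constant one. Here the boundary has continuous parameters.

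\subsection{Projective chains}
A \emph{projective chain} consists of countable sets $S_1,S_2,\dots$ and stochastic matrices $L^N_{N-1}$ of format $S_N\times S_{N-1}$, called links. We write $L^M_N=L^M_{M-1}\cdots L^{N+1}_N$. A \emph{coherent system} is a sequence of probability measures $M_N$ on $S_N$ with $M_NL^N_{N-1}=M_{N-1}$. The \emph{boundary} is the set of extreme coherent systems.

Each coherent system defines a random path $Y(1),Y(2),\dots$. Here $Y(n)$ has law $M_n$, and given $Y(n),Y(n+1),\dots$ the element $Y(n-1)$ has law $L^n_{n-1}(Y(n),\cdot)$.

\subsection{The ordinary chain}
Let $q,t\in(-1,1)$. Let $\Sign(N)$ be the set of integer vectors $\la_1\ge\dots\ge\la_N$, put $|\la|=\sum\la_i$, and write $\mu\prec\la$ if $\la_i\ge\mu_i\ge\la_{i+1}$ for all $i$. The Macdonald Laurent polynomials satisfy
\[
P_\la(x_1,\dots,x_N)=\sum_{\mu\prec\la}\psi_{\la/\mu}\,x_N^{|\la|-|\mu|}P_\mu(x_1,\dots,x_{N-1})
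\]
with $\psi_{\la/\mu}>0$. Given positive numbers $u_1,u_2,\dots$, the \emph{ordinary chain} has $S_N=\Sign(N)$ and
\begin{equation}\label{ord}
L^N_{N-1}(\la,\mu)=\psi_{\la/\mu}\,u_N^{|\la|-|\mu|}\,
\frac{P_\mu(u_1,\dots,u_{N-1})}{P_\la(u_1,\dots,u_N)},\qquad\mu\prec\la .
\end{equation}
Throughout the paper
\[
\Pi(z)=\frac{(tz;q)_\infty}{(z;q)_\infty}=\sum_{k\ge0}\pi_kz^k,\qquad \pi_k=\frac{(t;q)_k}{(q;q)_k}.
\]
The numbers $\pi_k$ lie between two positive constants.

\subsection{The extended chain}\label{s:ext}
Now let $q,t\in(0,1)$ and fix $\zeta_-<0<\zeta_+$. As in \cite{O}, a pair of signatures $(a^+,a^-)$ is encoded by the configuration
\[
X=\{\zeta_+q^{-a_i^+}t^{i-1}\}\cup\{\zeta_-q^{-a_i^-}t^{i-1}\}\subset\R\setminus\{0\}.
\]
The set of such configurations with $N$ points is $\Om_N$. Allowing at least one of $a^\pm$ to be an infinite nonincreasing sequence of integers, we get the set $\Om_\infty$ of \emph{infinite double signatures}.

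For $x\in X$, let $x^\downarrow$ be the next point of $X$ of the same sign in the direction of $0$. If there is none, put $x^\downarrow=0$. We write $Y\prec X$ if $Y$ arises by deleting a point $x_*$ with $x_*^\downarrow=0$ and replacing every other point $x$ by $xq^{m_x}$, where
\begin{equation}\label{adm}
m_x\in\Z_{\ge0},\qquad |x|q^{m_x}\ge|x^\downarrow|/t .
\end{equation}
These pairs are the edges of the extended Gelfand--Tsetlin graph.

By \cite[Theorem A]{O} there is a unique stochastic matrix $\La^N_{N-1}$, positive exactly on the edges, such that for all partitions $\nu$ of length less than $N$
\begin{equation}\label{coh}
\sum_Y\La^N_{N-1}(X,Y)\frac{P_\nu(Y)}{(t^{N-1};q,t)_\nu}=\frac{P_\nu(X)}{(t^N;q,t)_\nu}.
\end{equation}
Here $(z;q,t)_\nu=\prod_{(i,j)\in\nu}(1-zq^{j-1}t^{1-i})$.

To bring in the sequence $u$, define $\sigma_n$ by $tq^{\sigma_n}=u_{n+1}/u_n$ and put $\langle Y\rangle=\prod_{y\in Y}|y|$. Let $H_1=1$ and
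\begin{equation}\label{ext}
\begin{gathered}
H_{n+1}(X)=\sum_Y\La^{n+1}_n(X,Y)\langle Y\rangle^{\sigma_n}H_n(Y),\\
L^{n+1}_n(X,Y)=\La^{n+1}_n(X,Y)\langle Y\rangle^{\sigma_n}\frac{H_n(Y)}{H_{n+1}(X)}.
\end{gathered}
\end{equation}
If the sums converge, we obtain the \emph{extended chain}. For $u_n=t^{n-1}$ we have $L=\La$, the chain of \cite{O}.

The block of $\La^N_{N-1}$ on configurations of positive points is \eqref{ord} with $u_n=t^{n-1}$ \cite[Section 2]{O}. On this block $\langle Y\rangle^{\sigma_n}$ is proportional to $(tu_n/u_{n+1})^{|a^+|}$, where $a^+$ is the signature of $Y$. Hence the same block of \eqref{ext} is \eqref{ord} with the given $u$.

\subsection{Earlier work}
For $u_n=t^{\pm n}$, the boundary of the ordinary chain was found by Gorin \cite{G1} when $t=q$, by Cuenca \cite{C} when $t$ is a positive integer power of $q$, by Olshanski \cite{O} for all $q,t\in(0,1)$, and by Van Peski \cite{VP} when $q=0$. Cuenca and Gorin \cite{CG} treated a two-sided progression for $t=q$. The extended chain with $u_n=t^{n-1}$ was solved by Gorin and Olshanski \cite{GO} for $t=q$ and in general by Olshanski \cite[Theorem B]{O}.

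For constant $u$ and $t=q$ the boundary is given by the Edrei--Voiculescu theorem \cite{E,V}. Its Jack version is due to Okounkov and Olshanski \cite{OO}. The analogous problem for the Young graph with Macdonald multiplicities was solved by Matveev \cite{Mat}, and the corresponding law of large numbers was recently proved by Gorin \cite{G2}.

\subsection{The boundary of the extended chain (Theorem A)}
List the points of a configuration $X$ by decreasing modulus, with the positive point first in case of a tie. Let $X|_N\in\Om_N$ consist of the first $N$ points. We write $X(n)\to X\in\Om_\infty$ if, for each $N$, $X(n)|_N=X|_N$ for all large $n$. The Borel structure on $\Om_\infty$ is generated by these truncations. Total variation distance is normalized to be at most $1$.

\begin{theoremA}
Let $q,t\in(0,1)$ and $r:=\sup_n u_{n+1}/u_n<\min(1,t/q)$. Then the sums in \eqref{ext} converge, and there are Markov kernels $L^\infty_K$ from $\Om_\infty$ to $\Om_K$ with the following properties.

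{\rm(i)} The map $M_\infty\mapsto\{M_\infty L^\infty_K\}$ is a bijection from probability measures on $\Om_\infty$ to coherent systems. In particular, the boundary is $\Om_\infty$.

{\rm(ii)} There is $\eta=\eta(q,t,r)>0$ such that, whenever $X\in\Om_M$ and $X'\in\Om_{M'}$ satisfy $X|_N=X'|_N$, with $K\le N\le M,M'\le\infty$ and $N$ finite,
\[
\bigl\|L^M_K(X,\cdot)-L^{M'}_K(X',\cdot)\bigr\|_{TV}\le e^{-\eta(N-K)}.
\]

{\rm(iii)} The random path of any coherent system converges almost surely to an element of $\Om_\infty$, whose law is $M_\infty$.

{\rm(iv)} Let $X(n)\in\Om_n$. The measures $L^n_K(X(n),\cdot)$ converge pointwise to a probability measure for every $K$ if and only if $X(n)$ converges to an element of $\Om_\infty$. Thus the Martin boundary is also $\Om_\infty$.
\end{theoremA}

\noindent\emph{Comments} 1. The sequence $u_n=t^{n-1}$ always satisfies the hypothesis. For it, (i) is \cite[Theorem B]{O}; the description of $L^\infty_K$ by moments given there follows from \eqref{coh} and (ii). Statements (ii) and (iii) sharpen the weak convergence results of \cite{O}.

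2. For $u_n=r^{n-1}$ the hypothesis is necessary. If $r\ge t/q$, the chain does not exist. If $r\ge1$, statement (iii) fails. See Section \ref{s:sharp}.

3. The proof in \cite{O} rests on \eqref{coh}, which the links \eqref{ext} do not satisfy in general. We show instead that $L^M_N(X,X|_N)$ is bounded below uniformly in $M$, $N$ and $X$. For $N=1$ and $u_n=t^{n-1}$ this bound is in \cite[Section 8.2]{O}.

\subsection{The ordinary chain with decaying $u$ (Theorem B)}
For a finite or infinite signature put $\la|_N=(\la_1,\dots,\la_N)$.

\begin{theoremB}
Let $q,t\in(-1,1)$ and $r:=\sup_nu_{n+1}/u_n<1$. Then {\rm(i)--(iv)} hold for the ordinary chain, with $\Om_N$ replaced by $\Sign(N)$ and $\Om_\infty$ by the set of infinite signatures.
\end{theoremB}

This includes the $q$-Whittaker case $t=0$, in which there is no positive principal specialization.

\subsection{The ordinary chain with non-decaying $u$ (Theorem C)}
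Consider the Laurent series
\begin{equation}\label{Phi}
\Phi(x)=x^me^{\gamma^+x+\gamma^-/x}\prod_{i\ge1}(1+\beta_i^+x)(1+\beta_i^-/x)\,\Pi(\alpha_i^+x)\,\Pi(\alpha_i^-/x),
\end{equation}
where $m\in\Z$ and the parameters $\alpha_i^\pm,\beta_i^\pm,\gamma^\pm$ are nonnegative with finite sum.

\begin{theoremC}
Let $q,t\in(-1,1)$. Suppose that for some indices $n_-,n_+$ the segment $[u_{n_-},u_{n_+}]$ contains $u_n$ for infinitely many $n$. Then the extreme coherent systems of the ordinary chain are exactly those given by
\begin{equation}\label{mult}
\sum_{\la\in\Sign(N)}M_N(\la)\frac{P_\la(x_1,\dots,x_N)}{P_\la(u_1,\dots,u_N)}=\prod_{n=1}^N\frac{\Phi(x_n)}{\Phi(u_n)},\qquad N\ge1,
\end{equation}
where $\Phi$ has the form \eqref{Phi} with $\alpha_i^+u_n<1$ and $\alpha_i^-<u_n$ for all $i,n$. Two series give the same system if and only if they are proportional.
\end{theoremC}

\noindent\emph{Comments} 1. The hypothesis holds for constant sequences, for periodic ones, and whenever some value is repeated infinitely often.

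2. The main step is Theorem \ref{t:edrei}, a two-sided version of Matveev's theorem. We deduce it from the one-sided version.

3. Put $\la^*=(-\la_N,\dots,-\la_1)$. Since $P_{\la^*}(x)=P_\la(x^{-1})$, the map $\la\mapsto\la^*$ exchanges the chains for $u$ and $1/u$. So Theorems B and C determine the boundary of the ordinary chain with $u_n=r^{n-1}$ for \emph{all} $(q,t,r)\in(-1,1)^2\times(0,\infty)$.

\subsection{What is not proved}
We do not settle arbitrary sequences. For the ordinary chain we expect signatures (one- or two-sided) as boundary parameters when $\sum\min(u_n,1/u_n)<\infty$, and the answer of Theorem C otherwise. Sequences such as $u_n=n^{-2}$ and $u_n=n^{-1}$ are outside our theorems. For the extended chain with constant $u$ and $t>q$, we do not describe the coherent systems that charge configurations with points of both signs.

\subsection{Organization of the paper}
Section \ref{s:gen} reduces Theorems A and B to two estimates. These are proved for the ordinary chain in Section \ref{s:B} and for the extended chain in Section \ref{s:A}. Section \ref{s:edrei} classifies Macdonald-positive Laurent series. Section \ref{s:C} proves Theorem C and the sharpness of Theorem A.

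\section{Boundaries of chains with truncations}\label{s:gen}

Let $S_N$, $1\le N\le\infty$, be either of our two families of state spaces. In both cases, every sequence $Z_N\in S_N$ with $Z_{N+1}|_N=Z_N$ is the sequence of truncations of a unique element of $S_\infty$.

\begin{proposition}\label{p:gen}
Suppose there are $c,C,\eps>0$ such that for all $1\le N\le n\le M<\infty$ and $X\in S_M$
\begin{gather}
L^M_N(X,X|_N)\ge c,\label{E1}\\
L^M_n\bigl(X,\{Y:Y|_N\ne X|_N\}\bigr)\le Ce^{-\eps(n-N)}.\label{E2}
\end{gather}
Then {\rm(i)--(iv)} hold, with $\eta$ depending only on $c,C,\eps$.
\end{proposition}

\begin{proof}
\emph{Step} 1. We prove (ii) for finite $M,M'$ by a Doeblin-type coupling and induction on $N$. The inequality is trivial when $N\le K$, so let $N>K$. Take independent $Y,Y'\in S_N$ with laws $L^M_N(X,\cdot)$ and $L^{M'}_N(X',\cdot)$. Put
\[
D=N-\max\{n\ge0:Y|_n=Y'|_n\}.
\]
By \eqref{E1}, $\P(D=0)\ge c^2$. By \eqref{E2}, $\P(D>d)\le2Ce^{-\eps d}$. Fix $\eta>0$ so small that this tail bound forces $\E e^{\eta D}\le1+c^2$. Then $\E[e^{\eta D};D\ge1]\le1$. By the induction hypothesis, the distance in (ii) is at most
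\[
\E\bigl\|L^N_K(Y,\cdot)-L^N_K(Y',\cdot)\bigr\|_{TV}\le\E\bigl[e^{-\eta(N-D-K)};D\ge1\bigr]\le e^{-\eta(N-K)}.
\]

\emph{Step} 2. For $X\in S_\infty$, Step 1 shows that the measures $L^M_K(X|_M,\cdot)$ converge in total variation as $M\to\infty$. Call the limit $L^\infty_K(X,\cdot)$. These limits form a coherent system and are Borel in $X$. Both (ii) and \eqref{E2} extend to infinite $M,M'$.

\emph{Step} 3. For the random path of any coherent system, \eqref{E2} gives
\[
\P\bigl(Y(n)|_N\ne Y(n+1)|_N\bigr)\le Ce^{-\eps(n-N)}.
\]
By the Borel--Cantelli lemma, $Y(n)$ converges almost surely to some $Y(\infty)\in S_\infty$. By (ii) and dominated convergence,
\[
M_K=\E L^n_K(Y(n),\cdot)\longrightarrow\E L^\infty_K(Y(\infty),\cdot).
\]
So the map in (i) is onto. For the system $\{L^\infty_K(X,\cdot)\}$, estimate \eqref{E2} with $M=\infty$ shows that $Y(\infty)=X$ almost surely. Hence for the system $\{M_\infty L^\infty_K\}$ the law of $Y(\infty)$ is $M_\infty$. This proves (i) and (iii).

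\emph{Step} 4. In (iv), sufficiency follows from (ii). Conversely, suppose the limits exist. They then hold in total variation, so for each $K$ the family $L^n_K(X(n),\cdot)$ is tight. By \eqref{E1}, $X(n)|_K$ stays in a finite set. Thus every subsequence of $X(n)$ has a further subsequence converging to some $X\in S_\infty$. The limit system is then $\{L^\infty_K(X,\cdot)\}$, and it determines $X$ by (i).
\end{proof}

\section{Proof of Theorem B}\label{s:B}

\subsection{Branching and Pieri coefficients}
Put $f(z)=(tz;q)_\infty/(qz;q)_\infty$. On $[-1,1]$ we have $f>0$ and $\log f(z)=O(|z|)$. For $\mu\in\Sign(n)$ and $\mu\prec\la$,
\begin{equation}\label{psi}
\psi_{\la/\mu}=\prod_{1\le i\le j\le n}
\frac{f(q^{\mu_i-\mu_j}t^{j-i})\,f(q^{\la_i-\la_{j+1}}t^{j-i})}
{f(q^{\la_i-\mu_j}t^{j-i})\,f(q^{\mu_i-\la_{j+1}}t^{j-i})};
\end{equation}
see \cite[VI.6, Example 2, and VI.7]{M}. The factor indexed by $(i,j)$ equals $1$ if $\mu_i=\la_i$ or $\mu_j=\la_{j+1}$. Also $\psi_{\la^*/\mu^*}=\psi_{\la/\mu}$.

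The Pieri rule \cite[VI (6.24) and VI.6, Example 2]{M}, after inversion of the variables, states that for $\la\in\Sign(N)$
\begin{equation}\label{pieri}
P_\la(x)\prod_{i=1}^N\Pi(y/x_i)=\sum_\mu\phi(\la,\mu)\,y^{|\la|-|\mu|}P_\mu(x).
\end{equation}
The sum is over $\la_1\ge\mu_1\ge\dots\ge\la_N\ge\mu_N$, and
\[
\phi(\la,\mu)=\prod_{i\le j\le N}\frac{f(q^{\mu_i-\mu_j}t^{j-i})}{f(q^{\la_i-\mu_j}t^{j-i})}
\prod_{i\le j<N}\frac{f(q^{\la_i-\la_{j+1}}t^{j-i})}{f(q^{\mu_i-\la_{j+1}}t^{j-i})}.
\]

Let $N\le n$ in \eqref{psi}. Split $\la=(\la',\la'')$ and $\mu=(\mu',\mu'')$ after the $N$th coordinate. Sorting the values of $f$ by the coordinates they involve gives
\begin{equation}\label{split}
\psi_{\la/\mu}=\phi(\la',\mu')\,\psi_{\la''/\mu''}\,I .
\end{equation}
Here $I$ collects the values involving coordinates from both parts. They all have $i\le N\le j$, and $\sum_{i\le N\le j}|t|^{j-i}\le(1-|t|)^{-2}$. So $I\le C_0$ for a constant $C_0=C_0(q,t)$. Moreover, $I=1$ if $\mu'=\la'$.

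\subsection{The two estimates}
Fix $N<M$ and run the chain down from $Y(M)=\la$ to level $N$. The probability of a path is proportional to its weight
\[
P_{Y(N)}(u_1,\dots,u_N)\prod_{j=N+1}^M\psi_{Y(j)/Y(j-1)}\,u_j^{|Y(j)|-|Y(j-1)|}.
\]
Let $J$ be the set of $j\in\{N+1,\dots,M\}$ with $Y(j-1)|_N\ne Y(j)|_N$. By \eqref{split}, the paths with $J=\varnothing$ have total weight
\[
w_0=P_{\la'}(u_1,\dots,u_N)\,P_{\la''}(u_{N+1},\dots,u_M).
\]

Now prescribe any set $J$. Use $I\le C_0$ at the steps $j\in J$, and drop the interlacing inequality that joins the two parts. The sum over paths then factors. The second parts contribute $P_{\la''}(u_{N+1},\dots,u_M)$. The first parts are summed by \eqref{pieri}, with the term $\mu=\la$ omitted. So the total weight is at most $w_0\prod_{j\in J}\delta_j$, where
\[
\delta_j=C_0\Bigl(\prod_{i=1}^N\Pi(u_j/u_i)-1\Bigr)\le C_1r^{j-N}.
\]
With $C_*=\prod_{d\ge1}(1+C_1r^d)$ we obtain
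\begin{equation}\label{J}
\P(J=\varnothing)\ge1/C_*,\qquad\P(j\in J)\le C_*C_1r^{j-N}.
\end{equation}
The first inequality is \eqref{E1}. Summing the second over $j>n$ gives \eqref{E2}. Theorem B follows from Proposition \ref{p:gen}. \qed

\section{Proof of Theorem A}\label{s:A}

We need substitutes for \eqref{pieri} and \eqref{split}. We must also control how many of the surviving points are positive. Put
\[
\theta=\max(1,q/t),
\]
so that the hypothesis reads $\theta r<1$. Constants in this section depend only on $q,t,r$, and not on $\zeta_\pm$.

\subsection{The links and Noumi's operator}
For $X\in\Om_N$, call $m=(m_x)_{x\in X}$ \emph{admissible} if \eqref{adm} holds for all $x$. Then $Xq^m=\{xq^{m_x}\}$ lies in $\Om_N$. Put $|m|=\sum m_x$ and
\[
A_m(X)=\prod_{\{x,x'\}\subset X,\ x\ne x'}\frac{xq^{m_x}-x'q^{m_{x'}}}{x-x'}
\prod_{x,x'\in X}\frac{(tx/x';q)_{m_x}}{(qx/x';q)_{m_x}}.
\]
In the second product, all linear factors are negative when $x/x'>1$ and positive otherwise. Hence $A_m(X)>0$.

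Let $Y\prec X$ be as in Section \ref{s:ext}, and put $X'=X\setminus\{x_*\}$. After cancellation of infinite products, the definition of the links in \cite[Section 5.10]{O} becomes
\begin{equation}\label{W}
\begin{gathered}
\La^N_{N-1}(X,Y)=\frac{(t;q)_\infty}{(t^N;q)_\infty}\,W(X,Y),\\
W(X,Y)=q^{|m|}A_m(X')\prod_{x\in X'}\Pi(x_*/x)\frac{(tx/x_*;q)_{m_x}}{(qx/x_*;q)_{m_x}}.
\end{gathered}
\end{equation}
The factors $\Pi(x_*/x)$ are present also when all points have the same sign. From now on we use $W$ in place of $\La$ in \eqref{ext}. This multiplies each $H_n$ by a constant and leaves $L$ unchanged.

Define
\[
(\NN_N(z)F)(X)=\sum_{m\text{ admissible}}z^{|m|}A_m(X)F(Xq^m).
\]
Then, as power series in $z$,
\begin{equation}\label{noumi}
\NN_N(z)P_\nu=\prod_{i=1}^N\Pi(zq^{\nu_i}t^{N-i})\cdot P_\nu
\end{equation}
for partitions $\nu$ of length at most $N$.

Indeed, with summation over all $m\in\Z_{\ge0}^N$ this is an identity of Noumi and Sano \cite[Section 5]{NS}. Suppose that no positive power of $t$ lies in $q^\Z$. Then no denominator vanishes on $\Om_N$, and each inadmissible term is killed by a factor $(tx/x^\downarrow;q)_{m_x}$. The other values of $t$ follow by continuity, with the double signature held fixed.

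\begin{lemma}\label{l:eig}
As power series in $z$ with coefficients in $[0,\infty]$,
\[
\NN_N(z)H_N=\prod_{i=1}^N\Pi(zu_N/u_i)\cdot H_N .
\]
\end{lemma}

\begin{proof}
We first show the intertwining relation
\begin{equation}\label{inter}
\NN_{n+1}(z)\,\La^{n+1}_n=\Pi(z)\,\La^{n+1}_n\,\NN_n(tz).
\end{equation}
Fix a row $X$ and a power of $z$. Each side is then a finite measure on $\Om_n$, supported by configurations in a fixed segment. By \eqref{coh} and \eqref{noumi}, the two measures give the same integral to each $P_\nu$ with $\nu$ of length at most $n$. These span the symmetric polynomials in $n$ variables, so the measures agree by the Stone--Weierstrass theorem.

Next,
\[
\NN_n(tz)\bigl(\langle\cdot\rangle^{\sigma_n}H_n\bigr)=\langle\cdot\rangle^{\sigma_n}\,\NN_n(zu_{n+1}/u_n)H_n .
\]
Together with \eqref{inter}, this gives the lemma by induction from $\NN_1(z)1=\Pi(z)$.
\end{proof}

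\subsection{Factorization of the links}
Call $T\subset X$ an \emph{upper set} if, with each point, it contains all points of $X$ of the same sign and greater modulus. Its complement $B=X\setminus T$ is again a configuration, for shifted $\zeta_\pm$. Put
\[
G(T,B)=\prod_{x\in T,\,b\in B}\Pi(b/x).
\]

\begin{lemma}\label{l:fact}
Let $Y\prec X$ with $x_*\in B$. Let $\hat T$ and $\hat B$ be the parts of $Y$ coming from $T$ and $B$, and let $m'$ be the restriction of $m$ to $T$. Then $m'$ is admissible for $T$, $\hat B\prec B$, and
\[
W(X,Y)=W(B,\hat B)\;t^{|B||m'|}A_{m'}(T)\;\frac{G(T,B)}{G(\hat T,\hat B)}\;I .
\]
Here $I=1$ if $m'=0$, and in general $I\le C_0\theta^{|m'|}$ with $C_0=\prod_{d\ge1}(t^d;q)_\infty^{-2}$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{adm}. Write $\hat x=xq^{m_x}$, with $m_{x_*}=\infty$ and $\hat x_*=0$. By \eqref{W}, the quotient $W(X,Y)/\bigl(W(B,\hat B)A_{m'}(T)\bigr)$ is the product over $x\in T$ and $b\in B$ of
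\[
E(x,b)=\frac{\hat x-\hat b}{x-b}\cdot\frac{(tx/b;q)_{m_x}}{(qx/b;q)_{m_x}}\cdot\frac{(tb/x;q)_{m_b}}{(qb/x;q)_{m_b}}.
\]
If $m_x=0$, then $E(x,b)\Pi(\hat b/\hat x)=\Pi(b/x)$. Put
\[
\kappa(w)=\frac{1-tw/q}{1-w}.
\]
When $m_x$ increases from $i$ to $i+1$, the product $E(x,b)\Pi(\hat b/\hat x)$ is multiplied by
\[
\frac{q\xi-\hat b}{\xi-\hat b}\cdot\frac{1-t\xi/b}{1-q\xi/b}\cdot\frac{1-t\hat b/(q\xi)}{1-\hat b/(q\xi)}
=t\,\frac{\kappa(\hat b/\xi)}{\kappa(b/(t\xi))},\qquad\xi=xq^i .
\]
This proves the formula, with
\[
I=\prod_{x\in T}\ \prod_{i=0}^{m_x-1}\ \prod_{b\in B}\frac{\kappa(\hat b/(xq^i))}{\kappa(b/(txq^i))}.
\]

By \eqref{adm}, all arguments of $\kappa$ here lie in $(-\infty,q]$. On this ray $\kappa$ is positive and monotone, with $\kappa(-\infty)=t/q$ and $\kappa(0)=1$. Again by \eqref{adm}, the segments $[\,|\hat b|,|b|/t\,]$ for $b$ of a given sign have disjoint interiors. Fix $x$ and $i$, and consider the product over $b$.

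Suppose $t\le q$, so that $\kappa$ is nondecreasing. Each $b$ of the same sign as $x$ contributes at most $1$. Since the segments do not overlap, those of the opposite sign together contribute at most $\kappa(0)/\kappa(-\infty)=q/t$. Thus $I\le(q/t)^{|m'|}$.

Suppose $t>q$, so that $\kappa$ decreases. Now each $b$ of the opposite sign contributes at most $1$. Those of the same sign together contribute at most
\[
1/\kappa(w_0)\le(1-tw_0/q)^{-1},\qquad w_0=b_0/(txq^i),
\]
where $b_0$ has the greatest modulus among them. If $d$ points of $T$ lie between $x$ and $b_0$, then $|b_0|\le t^{d+1}|\hat x|$, so $tw_0/q\le t^{d+1}q^{m_x-1-i}$. The product over $i$ is therefore at most $1/(t^{d+1};q)_\infty$. Each $d$ occurs for at most two points $x$, so $I\le C_0$.
\end{proof}

\subsection{The surviving points}
Fix $X\in\Om_M$. A path $X=Y(M)\succ\dots\succ Y(0)=\varnothing$ has weight
\[
\prod_{n=1}^MW(Y(n),Y(n-1))\prod_{n=1}^{M-1}\langle Y(n)\rangle^{\sigma_n}.
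\]
The total weight is $H_M(X)$, and the normalized weights give the law of the chain started at $X$.

Each point of $Y(n)$ descends from a point of $X$. These ancestors form an upper set $T_n\subset X$ with $n$ elements, and $T_0\subset T_1\subset\dots\subset T_M=X$.

\begin{lemma}\label{l:cut}
All $H_M(X)$ are finite. Let $1\le N<M$, and let $J$ be the set of $j>N$ such that a descendant of $T_N$ moves in the step from level $j$ to level $j-1$. Then \eqref{J} holds conditionally on $(T_N,\dots,T_M)$, with constants $C_1$ and $C_*$ depending only on $q,t,r$.

Moreover, for $0\le N_1\le N_2\le M$,
\begin{equation}\label{iter}
\P\bigl(Y(n)=T_n\text{ for }N_1\le n\le N_2\bigm|T_{N_1},\dots,T_M\bigr)\ge C_*^{-(N_2-N_1+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T=T_N,\dots,T_M$ and put $B=X\setminus T$. Apply Lemma \ref{l:fact} at the steps $j=M,\dots,N+1$. The factors $G$ telescope to $G(T,B)$.

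The descendants of $B$ form a path starting at $B$, with a prescribed order of deletions. It is weighted according to the shifted sequence $u_{N+1},u_{N+2},\dots$. Let $h$ be the total weight of all such paths. If $T$ does not move, every such path occurs. So the event $J=\varnothing$, which is the event $Y(N)=T$, has weight
\[
w_0=G(T,B)\,\langle T\rangle^{\sigma_N+\dots+\sigma_{M-1}}H_N(T)\,h .
\]

Now prescribe any $J$. A displacement $m'\ne0$ at step $j$ changes the factors $\langle Y(n)\rangle^{\sigma_n}$ for $N\le n<j$. Apart from the coefficient $A_{m'}$, it therefore contributes at most
\[
C_0\bigl(\theta\,t^{j-N}q^{\sigma_N+\dots+\sigma_{j-1}}\bigr)^{|m'|}=C_0(\theta u_j/u_N)^{|m'|}.
\]
Drop the constraints joining the two parts. Summing over the motion of $T$ then amounts to applying the operators $C_0(\NN_N(\theta u_j/u_N)-1)$, $j\in J$, to $H_N$. By Lemma \ref{l:eig}, the total weight is at most $w_0\prod_{j\in J}\delta_j$, where
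\[
\delta_j=C_0\Bigl(\prod_{i=1}^N\Pi(\theta u_j/u_i)-1\Bigr)\le C_1r^{j-N}.
\]
Here we used $\theta u_j/u_i\le\theta r^{j-i}\le\theta r<1$.

Taking $N=M-1$ proves finiteness of $H_M$ by induction. For general $N$ we get \eqref{J} as before.

Finally, given $J=\varnothing$ as well, the descendants of $B$ follow the chain for the shifted sequence, conditioned on the order of deletions. Apply what we have proved to that chain, with $N=1$, and repeat. This gives \eqref{iter}; the levels $0$ and $M$ impose no condition.
\end{proof}

\subsection{The signs of the surviving points}
Define $\tau,\rho>0$ by $t=q^\tau$ and $r=q^\rho$. Then $\tau+\sigma_n\ge\rho$ for all $n$.

\begin{lemma}\label{l:sign}
Let $1\le N_0\le N<M$ and $p=L^M_N(X,X|_N)$. Then
\[
\P(T_N\ne X|_N)\le Cp,\qquad\P(X|_{N_0}\not\subset T_N)\le C\,t^{\rho(N-N_0)/6}.
\]
\end{lemma}

\begin{proof}
\emph{Step} 1. Put $T^*=X|_N$, and let $x_n$ be the point of $T_n\setminus T_{n-1}$. Suppose $T_N\ne T^*$. Then $T_N$ lacks some points of $T^*$ of one sign and has extra points of the other sign.

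Let $N_1=N-a$ be the largest $n$ with $T_n\subset T^*$. Let $N_2=N+b$ be the smallest $n$ with $T_n\supset T^*$. Then $a,b\ge1$, and
\[
x_{N_1+1}\in T_N\setminus T^*,\qquad x_{N_2}\in T^*\setminus T_N .
\]
All these sets are upper sets. It follows that $T^*\setminus T_{N_1}$ consists of points of the first sign, and $T_{N_2}\setminus T^*$ of points of the second sign. Denote these points by $y_i$ and $z_j$ respectively, so that
\[
|y_a|>\dots>|y_1|\ge|z_1|>\dots>|z_b|,\qquad|z_j/y_i|\le t^{i+j-2}.
\]

The word $x_{N_1+1}\dots x_{N_2}$ is a shuffle of $y_a\dots y_1$ and $z_1\dots z_b$. It begins with $z_1$ and ends with $y_1$. Call $(i,j)$ an \emph{inversion} if $z_j$ precedes $y_i$. All pairs $(i,1)$ and $(1,j)$ are inversions.

\emph{Step} 2. For any shuffle, consider the event that $Y(n)$ equals the corresponding set $T_n$ for $N_1\le n\le N_2$. For the shuffle without inversions, this event implies $Y(N)=T^*$, so its probability is at most $p$.

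By \eqref{W}, $W(T_n,T_{n-1})=\prod_{x\in T_{n-1}}\Pi(x_n/x)$. Hence changing $yz$ to $zy$ in positions $n,n+1$ multiplies the probability by
\[
\frac{\Pi(-1/w)}{\Pi(-w)}\,w^{\sigma_n},\qquad w=|z/y|\le1 .
\]
We have $\Pi(-w)\ge\Pi(-1)>0$. Also
\[
\Pi(-s/q)=t\,\frac{1+q/(ts)}{1+q/s}\,\Pi(-s),
\]
which gives $\Pi(-s)=O(s^{-\tau})$ for $s\ge1$. So the factor above is at most $C_2w^\rho$.

\emph{Step} 3. By Step 2 and \eqref{iter}, the probability that $T_{N_1},\dots,T_{N_2}$ are given by a particular shuffle from Step 1 is at most
\[
C_*^{a+b+1}\,p\prod_{\text{inversions}}C_2|z_j/y_i|^\rho
\le C_*^{a+b+1}\,p\,C_3\,t^{\frac\rho3\left(\binom a2+\binom b2\right)}|z_1/y_a|^{\rho/3}.
\]
Here we split each exponent $\rho$ into three equal parts, and
\[
C_3=\prod_{i,j\ge1}\max\bigl(1,C_2t^{\rho(i+j-2)/3}\bigr)<\infty.
\]
For given $a,b$ there are two choices of signs and at most $2^{a+b}$ shuffles. The sum over $a,b$ converges, which proves the first claim.

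If $X|_{N_0}\not\subset T_N$, then $y_a\in X|_{N_0}$, while $z_1\notin X|_N$. Among the points of $X$ with ranks $N_0,\dots,N+1$, at least half have the same sign. Hence $|z_1/y_a|\le t^{(N-N_0)/2}$. The same summation proves the second claim.
\end{proof}

\subsection{End of the proof}
Lemma \ref{l:cut} gives $\P(T_N=X|_N)\le C_*p$. With Lemma \ref{l:sign}, this yields $1\le(C_*+C)p$, which is \eqref{E1}.

For \eqref{E2}, let $N_0\le n<M$ and take $N=\lfloor(N_0+n)/2\rfloor$. Suppose that $X|_{N_0}\subset T_N$ and that $J$ contains no $j>n$. Then the points of $X|_{N_0}$ reach level $n$ unmoved. All other points can only approach $0$, so $Y(n)|_{N_0}=X|_{N_0}$. By Lemmas \ref{l:cut} and \ref{l:sign}, the supposition fails with probability
\[
O\bigl(t^{\rho(N-N_0)/6}+r^{n-N}\bigr).
\]
This is \eqref{E2}. Theorem A follows from Proposition \ref{p:gen}. \qed

\section{Macdonald-positive Laurent series}\label{s:edrei}

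\subsection{Statement of the result}
In this section $q,t\in(-1,1)$. Call a nonzero series $\Phi(x)=\sum_{k\in\Z}c_kx^k$ \emph{Macdonald-positive} if for every $N$ we have, coefficient by coefficient,
\begin{equation}\label{pos}
\Phi(x_1)\cdots\Phi(x_N)=\sum_{\la\in\Sign(N)}\varphi_N(\la)P_\la(x_1,\dots,x_N),\qquad\varphi_N(\la)\ge0 .
\end{equation}
Taking $N=1$ shows that $c_k\ge0$.

\begin{theorem}\label{t:edrei}
The Macdonald-positive series with $\sum c_k<\infty$ are exactly the positive multiples of the series \eqref{Phi} with all $\alpha_i^\pm<1$.
\end{theorem}

Let $\Sym$ be the algebra of symmetric functions over $\R$, with the dual Macdonald basis $Q_\mu$. Its generators $g_a=Q_{(a)}$ satisfy
\[
g_aQ_\mu=\sum_{\mu'}\psi_{\mu'/\mu}Q_{\mu'},
\]
where $\mu'/\mu$ runs over horizontal strips of size $a$ \cite[VI (6.24)]{M}.

We use Matveev's theorem \cite[Theorem 1.4]{Mat}, valid for all $q,t\in(-1,1)$: if a unital homomorphism $\chi:\Sym\to\R$ is nonnegative on all $Q_\mu$, then
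\begin{equation}\label{matveev}
\sum_{a\ge0}\chi(g_a)z^a=e^{\gamma z}\prod_i(1+\beta_iz)\,\Pi(\alpha_iz),
\end{equation}
with nonnegative summable parameters.

\subsection{Preparation}
One direction of Theorem \ref{t:edrei} follows from the Pieri rules. Let $F$ be a factor of \eqref{Phi} other than $x^m$. Multiplication by $F(x_1)\cdots F(x_N)$ acts on the basis $P_\la$ as the identity plus a nonnegative matrix. The factor $x^m$ shifts $\la$. So \eqref{pos} follows by monotone convergence. The sum of the coefficients of \eqref{Phi} is finite exactly when all $\alpha_i^\pm<1$.

For the other direction, let $\Phi$ be Macdonald-positive with $\Phi(1)=1$. The monomial coefficients of $P_\la$ are nonnegative, and $\sum_\la\varphi_N(\la)P_\la(1^N)=1$. Hence \eqref{pos} converges uniformly on the unit torus.

Let $\mathfrak m_N$ be the probability measure on the torus with density proportional to $\prod_{i\ne j}\Pi(x_i/x_j)^{-1}$. The $P_\la$ are orthogonal in $L^2(\mathfrak m_N)$, with
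\begin{equation}\label{norm}
\|P_\la\|^2=\frac{\mathfrak n(\la)}{\mathfrak n(0)},\qquad
\mathfrak n(\la)=\prod_{i<j}\frac{f(q^{\la_i-\la_j}t^{j-i-1})}{f(q^{\la_i-\la_j}t^{j-i})}
\end{equation}
\cite[VI.9, (9.5) and Example 1]{M}. In particular, the $\varphi_N(\la)$ are unique, and $\|P_\la\|^2\le e^{O(N)}$ uniformly in $\la$.

Extracting the coefficient of $x_{N+1}^k$ in \eqref{pos} gives
\begin{equation}\label{rec}
c_k\varphi_N(\mu)=\sum_{\la\succ\mu,\ |\la|-|\mu|=k}\psi_{\la/\mu}\,\varphi_{N+1}(\la),
\end{equation}
with $\varphi_0=1$. By \eqref{psi}, $\psi_{\la/\mu}=1$ if $\mu$ is obtained from $\la$ by deleting the first or the last coordinate. Therefore
\begin{equation}\label{peel}
\varphi_N(\la)\le c_{\la_1}\varphi_{N-1}(\la_2,\dots,\la_N),\qquad
\varphi_N(\la)\le c_{\la_N}\varphi_{N-1}(\la_1,\dots,\la_{N-1}).
\end{equation}

\begin{lemma}\label{l:ann}
The series $\Phi$ converges in a neighborhood of the unit circle.
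\end{lemma}

\begin{proof}
After multiplying by a power of $x$, we may assume $c_0>0$. The nonzero coefficients of $P_\la(x,y)$ have the form $\pi_i\pi_j/\pi_{i+j}$, so they lie between two positive constants. For $a,b\ge0$, if $x^{a+b}y^0$ occurs in $P_\la$, then so does $x^ay^b$. Thus \eqref{pos} with $N=2$ gives $c_{a+b}c_0\le Cc_ac_b$.

The sequence $Cc_a/c_0$ is therefore submultiplicative. It tends to $0$, so it decays exponentially. The same argument applies to $c_{-a}$.
\end{proof}

\begin{lemma}\label{l:flat}
There is $m\in\Z$ with $\limsup_N\varphi_N(m,\dots,m)^{1/N}>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:ann}, $\log|\Phi|$ is integrable on the circle. Each $x_i$ is uniformly distributed under $\mathfrak m_N$, by rotation invariance. Jensen's inequality then gives
\[
\int\prod_i|\Phi(x_i)|^2\,d\mathfrak m_N\ge e^{-O(N)}.
\]
By Parseval's identity and \eqref{norm}, $\sum_\la\varphi_N(\la)^2\ge e^{-AN}$ for some constant $A>0$.

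Since $\sum_\la\varphi_N(\la)P_\la(1^N)=1$, some $\la$ satisfies $\varphi_N(\la)\ge e^{-AN}P_\la(1^N)$. For this $\la$,
\[
\varphi_N(\la)\ge e^{-AN},\qquad P_\la(1^N)\le e^{AN/2}.
\]
Let $m$ be a most frequent coordinate of $\la$, and let $n$ be its multiplicity. The number $P_\la(1^N)$ is at least the number of rearrangements of $\la$, which is at least $N!/n^N\ge(N/(en))^N$. So $n\ge\delta N$, where $\delta=e^{-1-A/2}$.

All $c_k\le1$, so \eqref{peel} yields
\[
c_m^n\ge\varphi_n(m,\dots,m)\ge\varphi_N(\la)\ge e^{-An/\delta}.
\]
Thus $c_m\ge e^{-A/\delta}$, which leaves finitely many possible $m$. One of them occurs for infinitely many $N$.
\end{proof}

\subsection{Proof of Theorem \ref{t:edrei}}
Divide $\Phi$ by $x^m$. We may then assume that
\[
R:=\limsup_N\varphi_N(0,\dots,0)^{1/N}\in(0,1].
\]
The plan is to pass to a limit of the ratios $\varphi_N(\la)/\varphi_N(0)$. For $t=q$ these are ratios of Toeplitz minors, whose limits were studied by Bump and Diaconis \cite{BD}. We only need an averaged limit, which we obtain by a variant of Patterson's device \cite{P}.

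\emph{Step} 1. For partitions $\mu,\nu$ put $\ell=\ell(\mu)+\ell(\nu)$ and
\[
a_N(\mu,\nu)=R^{-N}\varphi_N(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1).
\]
Set $a_N(\mu,\nu)=0$ if $N<\ell$. By \eqref{peel},
\begin{equation}\label{dom}
\begin{gathered}
a_N(\mu,\nu)\le b(\mu,\nu)\,a_{N-\ell}(\varnothing,\varnothing),\\
b(\mu,\nu):=R^{-\ell}\prod_{i\le\ell(\mu)}c_{\mu_i}\prod_{j\le\ell(\nu)}c_{-\nu_j}.
\end{gathered}
\end{equation}

Let $N>\ell$. The signatures of length $N+1$ interlacing with the one above correspond to pairs $(\mu',\nu')$ for which $\mu'/\mu$ and $\nu'/\nu$ are horizontal strips. In \eqref{psi}, the factors with $j\le\ell(\mu)$ give $\psi_{\mu'/\mu}$, and those with $i>N-\ell(\nu)$ give $\psi_{\nu'/\nu}$. All other factors equal $1$, except possibly those with $i\le\ell(\mu)+1$ and $j\ge N-\ell(\nu)$. The latter are bounded in number and tend to $1$ as $N\to\infty$, uniformly in $\mu',\nu'$. So for fixed $\mu,\nu,k$, relation \eqref{rec} reads
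\begin{equation}\label{rec2}
c_k\,a_N(\mu,\nu)=R\,(1+o(1))\sum_{|\mu'/\mu|-|\nu'/\nu|=k}\psi_{\mu'/\mu}\psi_{\nu'/\nu}\,a_{N+1}(\mu',\nu').
\end{equation}
In this sum only $\mu'_1$ and $\nu'_1$ are unbounded, and the coefficients $\psi$ are bounded. Since $\sum c_k<\infty$,
\begin{equation}\label{summ}
\sum_{\mu',\nu'}\psi_{\mu'/\mu}\psi_{\nu'/\nu}\,b(\mu',\nu')<\infty .
\end{equation}

\emph{Step} 2. For $0<\eps<1$ choose $N_\eps\ge\eps^{-2}$ with $a_{N_\eps}(\varnothing,\varnothing)\ge e^{-\eps N_\eps/2}$. Put
\[
\omega_N=Z^{-1}e^{-\eps|N-N_\eps|},\qquad\Psi_\eps(\mu,\nu)=\sum_{N\ge0}\omega_Na_N(\mu,\nu),
\]
with $Z$ chosen so that $\Psi_\eps(\varnothing,\varnothing)=1$. Both choices are possible by the definition of $R$.

As $\eps\to0$, the ratio $\omega_{N+1}/\omega_N$ tends to $1$ uniformly in $N$. For fixed $N$ we have $\omega_N\le e^{\eps N-\eps N_\eps/2}\to0$. By \eqref{dom}, $\Psi_\eps(\mu,\nu)\le e^{\eps\ell}b(\mu,\nu)$.

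Let $\Psi$ be a pointwise limit of $\Psi_\eps$ along a sequence $\eps\to0$. Regard it as a linear functional on $\Sym\otimes\Sym$, with $\Psi(Q_\mu\otimes Q_\nu)=\Psi(\mu,\nu)$. Multiply \eqref{rec2} by $\omega_N$, sum over $N$, and let $\eps\to0$. Bounded values of $N$ do not contribute, and \eqref{summ} gives dominated convergence. We obtain
\begin{equation}\label{eigen}
\sum_{a-a'=k}\Psi\bigl((g_a\otimes g_{a'})F\bigr)=\frac{c_k}R\,\Psi(F),\qquad k\in\Z,
\end{equation}
for $F=Q_\mu\otimes Q_\nu$, and hence for all $F$.

\emph{Step} 3. We now argue as in the Vershik--Kerov ring theorem, using only Pieri positivity, as in \cite{Mat}. Let $\mathcal K$ be the cone of all functionals that are nonnegative on the elements $Q_\mu\otimes Q_\nu$ and satisfy \eqref{eigen}. Keeping one term in \eqref{eigen} gives, for $\Psi\in\mathcal K$ and $F=Q_\mu\otimes Q_\nu$,
\begin{equation}\label{major}
\Psi((g_a\otimes1)F)\le\frac{c_a}R\Psi(F),\qquad\Psi((1\otimes g_a)F)\le\frac{c_{-a}}R\Psi(F).
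\end{equation}
The product $g_{\mu_1}Q_{(\mu_2,\mu_3,\dots)}$ contains $Q_\mu$ with coefficient $1$. Hence $\Psi(Q_\mu\otimes Q_\nu)\le b(\mu,\nu)\Psi(1)$.

By \eqref{summ}, the section $\{\Psi\in\mathcal K:\Psi(1)=1\}$ is therefore compact under pointwise convergence. It is nonempty by Step 2, so it has an extreme point $\Psi$, which spans an extreme ray of $\mathcal K$.

Let $g$ be $g_a\otimes1$ or $1\otimes g_a$. The functional $\Psi(g\,\cdot)$ lies in $\mathcal K$. By \eqref{major}, so does $C\Psi-\Psi(g\,\cdot)$ for some $C$. Extremality gives $\Psi(gF)=\Psi(g)\Psi(F)$.

These elements $g$ generate the algebra. So $\Psi=\chi^+\otimes\chi^-$, where $\chi^\pm$ are homomorphisms nonnegative on all $Q_\mu$. Now \eqref{eigen} with $F=1$ says
\[
\Phi(x)=R\sum_{a\ge0}\chi^+(g_a)x^a\sum_{a'\ge0}\chi^-(g_{a'})x^{-a'}.
\]
By \eqref{matveev}, this is a multiple of \eqref{Phi}. Since $\Phi(1)<\infty$, all $\alpha_i^\pm<1$. \qed

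\section{Proof of Theorem C and sharpness of Theorem A}\label{s:C}

We use two general facts; see \cite[Section 7]{O}. Every coherent system is a mixture of extreme ones. The random path of an extreme system has a trivial tail $\sigma$-algebra.

For a path of the ordinary chain put $w_n=|Y(n)|-|Y(n-1)|$, with $|Y(0)|=0$. By the branching rule, the left-hand side of \eqref{mult} equals $\E\prod_{n\le N}(x_n/u_n)^{w_n}$. This series is symmetric in the $x_n$. Hence, for $i\ne j$ and any event $E$ determined by finitely many other $w_n$,
\begin{equation}\label{exch}
\P(w_i=a,\,w_j=b,\,E)=(u_j/u_i)^{b-a}\,\P(w_i=b,\,w_j=a,\,E).
\end{equation}
This is weighted exchangeability in the sense of \cite{BCRT}. We give a direct argument for the de Finetti-type statement that we need.

\subsection{Extreme systems are multiplicative}
Let $\mathcal J$ be the infinite set of $j\ne n_\pm$ with $u_{n_-}\le u_j\le u_{n_+}$. For $j\in\mathcal J$ and $b\ge a$, relation \eqref{exch} gives
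\[
\P(w_{n_+}=a,\,w_j=b)\le\P(w_{n_+}=b).
\]
Consequently, for integers $B\ge A\ge0$,
\[
\P(w_j\ge B)\le\P(|w_{n_+}|>A)+(2A+1)\,\P(w_{n_+}\ge B).
\]
The index $n_-$ controls the lower tail in the same way. So the laws of $w_j$, $j\in\mathcal J$, are tight. Along a subsequence of $\mathcal J$ we have $u_j\to u_*>0$ and $\P(w_j=b)\to c_bu_*^b$, where $\sum c_bu_*^b=1$. Put $\Phi(x)=\sum c_bx^b$.

Assume that the system is extreme. By tail triviality and reverse martingale convergence, $w_j$ is asymptotically independent of any fixed event. Letting $j\to\infty$ in \eqref{exch} gives
\[
\P(w_i=a,\,E)\,c_bu_i^b=\P(w_i=b,\,E)\,c_au_i^a .
\]
Summation over $b$ shows that $\Phi(u_i)<\infty$ and
\[
\P(w_i=a,\,E)=\P(E)\,c_au_i^a/\Phi(u_i).
\]
Thus the $w_n$ are independent and \eqref{mult} holds. In particular, $\Phi$ is Macdonald-positive.

Theorem \ref{t:edrei}, applied to $\Phi(u_1x)$, shows that $\Phi$ is a multiple of \eqref{Phi}. Convergence at $u_n$ is equivalent to $\alpha_i^+u_n<1$ and $\alpha_i^-<u_n$ for all $i$.

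\subsection{Multiplicative systems are extreme}
Let $\Phi$ be as in Theorem C. By Theorem \ref{t:edrei} and \eqref{rec}, applied after rescaling $x$, the measures
\[
M_N(\la)=\varphi_N(\la)\,\frac{P_\la(u_1,\dots,u_N)}{\Phi(u_1)\cdots\Phi(u_N)}
\]
form a coherent system satisfying \eqref{mult}. This relation determines the system, by orthogonality. With $N=1$ it also determines $\Phi$ up to a constant factor.

Write this system as a mixture of extreme systems, with series $\Phi_\omega$. Take $j\to\infty$ in $\mathcal J$ with $u_j\to u_*$. Each $\Phi_\omega$ converges, and is therefore continuous, on $[u_{n_-},u_{n_+}]$. So the law $p^\omega_j$ of $w_j$ under the system $\omega$ converges to the law $p_*^\omega$ with generating function $\Phi_\omega(u_*x)/\Phi_\omega(u_*)$. Define $p_j$ and $p_*$ in the same way for $\Phi$.

For $j\ne j'$, independence gives
\[
\E\,p_j^\omega(b)=p_j(b),\qquad\E\,p_j^\omega(b)p_{j'}^\omega(b)=p_j(b)p_{j'}(b),
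\]
where $\E$ is the average over $\omega$. In the limit, $p_*^\omega(b)$ has mean $p_*(b)$ and variance zero. Hence $\Phi_\omega$ is almost surely proportional to $\Phi$, and the system is extreme. This completes the proof of Theorem C. \qed

\subsection{Sharpness of Theorem A}\label{s:sharp}
Let $u_n=r^{n-1}$, and take $X=\{x^+,x^-\}$ with $x^-<0<x^+$. By \eqref{W}, the ratio $W(X,\{x^+q^m\})/q^m$ lies between two positive constants for all $m\ge0$. The corresponding terms of $H_2(X)$ are thus of order $(qr/t)^m$. So $H_2(X)=\infty$ if $r\ge t/q$.

Now let $r\ge1$. The series $\Phi(x)=e^x$ defines, through \eqref{mult}, a coherent system of the ordinary chain. If the extended chain exists, this is also a coherent system for it. The $w_n$ are independent Poisson variables with means $u_n\ge1$, so they are almost surely unbounded. By interlacing, the first coordinate of $Y(n)$ is at least $w_n$. Hence the path has no limit in $\Om_\infty$.

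Therefore, for geometric progressions, the conclusions of Theorem A hold if and only if $r<\min(1,t/q)$.

\end{document}
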